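\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[titletoc,title]{appendix}
\hypersetup{colorlinks=true}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{The Rouquier Dimension of Separated Regular Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rdim}{\mathrm{Rdim}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}

\begin{document}

\maketitle

\begin{abstract}
The largest Rouquier dimension of a separated Noetherian regular scheme of dimension $d$ is exactly $d^2+2d$. More precisely, if the scheme is quasi-affine over a quasi-compact separated scheme of cohomological dimension at most $q$, then its Rouquier dimension is at most $(d+1)(q+1)-1$, and for each $0 \leq q \leq d$ this value is attained by a scheme with an ample invertible sheaf. The case $q = 0$ recovers Olander's theorem on quasi-affine schemes. For $q>0$ the examples show that Orlov's conjecture does not extend to Noetherian regular schemes with an ample invertible sheaf. They are infinite towers of double covers, and we compute their Rouquier dimension using ghost maps between Ulrich sheaves.
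\end{abstract}

\section{Introduction}

In this paper we find the optimal upper bound for the Rouquier dimension of a separated Noetherian regular scheme $X$ of dimension $d<\infty$. We show that if $X$ has a quasi-affine morphism to a quasi-compact separated scheme of cohomological dimension at most $q$, then
$$
\Rdim(X) \leq (d+1)(q+1)-1
$$
(Theorem \ref{thm-upper}), and that equality occurs for every $0 \leq q \leq d$ (Theorem \ref{thm-sharp}). One can always take $q = d$, so the maximum of $\Rdim(X)$ in dimension $d$ is $d^2+2d$. For instance, there is a separated Dedekind scheme of Rouquier dimension $3$.

Our starting point is \cite[Theorem 2]{Ola21}. Olander proves there that if $X$ has an ample invertible sheaf $\mathcal{L}$, then $d$ cones suffice to build $D^b_{coh}(X)$ from the infinitely many sheaves $\mathcal{L}^{\otimes n}$, $n \leq 0$. This gives $\Rdim(X) \leq d$ for quasi-affine $X$, which is the case $q=0$ above. He points out that the same statement with finitely many powers of $\mathcal{L}$ would imply Orlov's conjecture \cite[Conjecture 10]{Orl09} that $\Rdim(X) = d$ for smooth quasi-projective $X$. Theorem \ref{thm-sharp} shows that in the generality of Olander's theorem this strengthening is false for every $d \geq 1$. The correct statement with finitely many generators has $d^2+2d$ cones, and by Theorem \ref{thm-upper} it holds without an ample sheaf.

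Neeman \cite{Nee21} proved that $\Rdim(X)$ is finite for the schemes we consider. Better bounds are available under smoothness hypotheses. For smooth quasi-projective varieties one has $\Rdim(X) \leq 2d$ by \cite[Proposition 7.9]{Rou08}, improved to $2d-1$ in the projective case in \cite{Khr23}. For $X$ smooth and separated of relative dimension $n$ over a regular ring $R$, Lank and Peng \cite{LP26} give the bound $(\dim R+1)(n+\mathrm{cd}(X)+1)-1$. We refer to \cite{KP26} for recent cases of Orlov's conjecture and an account of earlier ones. For $q>0$ our examples are not of finite type over their ground field, so they do not contradict the conjecture. We do not decide whether $\Rdim(X) = d$ for separated regular schemes of finite type over $\bZ$.

The upper bound comes from Theorem \ref{thm-ghost}, which needs neither regularity nor a Noetherian hypothesis. It provides a perfect complex $G$ such that any $q+1$ $G$-ghosts compose to zero on cohomology sheaves. This is a quantitative version of the main step of \cite{Nee21}, where the pushforward of the structure sheaf of an open subscheme is built in finitely many steps from direct sums of shifts of a perfect complex. We obtain it by truncating a resolution of a graph, in the way that the diagonal is treated in \cite{Rou08} and \cite{LP26}.

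Most of the work goes into the lower bound. Ma, Tu and Yang \cite{MTY26} have constructed arbitrarily slow generators on a fixed variety, but we need a scheme on which \emph{every} generator is slow. We adjoin to an open subscheme of $\bP^d$ the square roots of infinitely many forms with generic coefficients and growing degrees. Genericity keeps the result Noetherian and regular. Given a generator, we use forms of much larger degree to write down $(d+1)q+d$ ghosts with nonzero composition. The sheaves involved are the Ulrich sheaves that Herzog, Ulrich and Backelin \cite{HUB91} obtain from generalized Clifford algebras (see \cite{MNP22} for double covers), and the extensions between them are the ones familiar from Kn\"orrer's work on double branched covers \cite{Kno87}.

\section{Proofs of the Theorems}

As in \cite{BvdB03}, $\langle G \rangle_n$ consists of the objects obtained from $G$ using shifts, finite direct sums, direct summands and at most $n-1$ cones. We write $\Rdim(X)$ for the least $n$ such that $D^b_{coh}(X) = \langle G \rangle_{n+1}$ for some $G$. A morphism $f$ is a \emph{$G$-ghost} if $\Hom(G[n], f) = 0$ for all $n \in \bZ$. The ghost lemma says that a composition of $n$ $G$-ghosts vanishes if its source lies in $\langle G \rangle_n$; see \cite[Lemma 4.11]{Rou08}. We write $\mathrm{cd}(Y) \leq q$ if $H^i(Y, \mathcal{F}) = 0$ for all $i>q$ and all quasi-coherent $\mathcal{F}$. On a Noetherian scheme we identify $D_{QCoh}$ with the derived category of quasi-coherent sheaves \cite[Tag 09T4]{Stacks}.

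\begin{lemma}
\label{lemma-cover}
Let $Y$ be a Noetherian scheme and $p : \bA^n_Y \to Y$ the projection. Let $C \in D^b_{coh}(\bA^n_Y)$ have cohomology in degrees $\leq 0$. Then there are a perfect complex $Q$ on $Y$ and a morphism $p^*Q \to C$ whose cone has cohomology in degrees $\leq -1$.
\end{lemma}

\begin{proof}
Represent $C$ by a complex of quasi-coherent sheaves in degrees $\leq 0$. The sheaf $p_*C^0$ is the filtered union of its coherent subsheaves, and $H^0(C)$ is coherent. Hence there is a coherent $\mathcal{F} \subset p_*C^0$ such that $p^*\mathcal{F} \to C$ is surjective on $H^0$. By \cite[Theorem 4.1]{LN07}, there are a perfect complex $Q$ and a morphism $Q \to \mathcal{F}$ whose cone has cohomology in degrees $\leq -2$. The composition $p^*Q \to p^*\mathcal{F} \to C$ has the required property.
\end{proof}

\begin{thm}
\label{thm-ghost}
Let $Y$ be a quasi-compact separated scheme with $\mathrm{cd}(Y) \leq q$. There is a perfect complex $G$ on $Y$ such that every composition of $q+1$ $G$-ghosts in $D_{QCoh}(Y)$ is zero on cohomology sheaves.
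\end{thm}

\begin{proof}
By Noetherian approximation \cite[Appendix C]{TT90} there is an affine morphism $a : Y \to Y_0$ with $Y_0$ separated and of finite type over $\bZ$. Let $U_0 \subset Y_0$ be an affine open and let $j : U \to Y$ be its preimage. We will find $G$ such that the conclusion holds over $U$. Summing over a finite affine cover of $Y_0$ then proves the theorem.

Choose a closed immersion $U_0 \to \bA^n_{\bZ}$. As $Y_0$ is separated, the induced morphism $\gamma : U_0 \to \bA^n_{Y_0}$ is a closed immersion. Starting with $C_0 = \gamma_*\cO_{U_0}$ and applying Lemma \ref{lemma-cover} repeatedly, we get distinguished triangles
$$
p^*Q'_l \to C_l \to C_{l+1} \to p^*Q'_l[1], \qquad 0 \leq l \leq q,
$$
where $Q'_l$ is perfect on $Y_0$ and $C_l$ has cohomology in degrees $\leq -l$. Put $Q_l = La^*Q'_l$ and $M_l = La^*Rp_*C_l$. Since $p_*\cO$ is free, we have triangles
$$
\textstyle \bigoplus Q_l \to M_l \to M_{l+1} \to \bigoplus Q_l[1]
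$$
whose first terms are direct sums of copies of $Q_l$. Here $M_0 = j_*\cO_U$ because $U_0 \to Y_0$ is affine and flat, and $M_{q+1}$ has cohomology in degrees $\leq -q-1$. We take $G = \bigoplus_{l=0}^q Q_l^\vee$.

For $K \in D_{QCoh}(Y)$ and $i \in \bZ$, filter $\Gamma(U, H^i(K)) = H^i(Y, M_0 \Lt K)$ by the subgroups
$$
F_l(K) = \mathrm{Ker}\big(H^i(Y, M_0 \Lt K) \to H^i(Y, M_l \Lt K)\big).
$$
Clearly $F_0(K) = 0$. We claim that $F_{q+1}(K)$ is the whole group. Since $\tau_{\leq i}K \to K$ is an isomorphism on $H^i$, it is enough to see that $H^i(Y, M_{q+1} \Lt \tau_{\leq i}K) = 0$. This complex has cohomology sheaves in degrees $\leq i-q-1$, so the vanishing follows from $\mathrm{cd}(Y) \leq q$. (One reduces to a bounded complex using that $R\Gamma(Y,-)$ has finite amplitude on $D_{QCoh}(Y)$.)

Now let $f : K \to K'$ be a $G$-ghost and $x \in F_{l+1}(K)$. The image of $x$ in $H^i(Y, M_l \Lt K)$ comes from $\bigoplus H^i(Y, Q_l \Lt K) = \bigoplus \Hom(Q_l^\vee[-i], K)$, which $f$ kills. Thus $f$ maps $F_{l+1}(K)$ into $F_l(K')$, and a composition of $q+1$ $G$-ghosts kills $\Gamma(U, H^i(K))$.
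\end{proof}

\begin{thm}
\label{thm-upper}
Let $X$ be a Noetherian regular scheme of dimension $d<\infty$. Let $\phi : X \to Y$ be a quasi-affine morphism to a quasi-compact separated scheme with $\mathrm{cd}(Y) \leq q$. Then there is a perfect complex $G$ on $X$ with $D^b_{coh}(X) = \langle G \rangle_{(d+1)(q+1)}$. In particular, $\Rdim(X) \leq d^2+2d$ for every separated Noetherian regular scheme $X$ of dimension $d$.
\end{thm}

\begin{proof}
For the last assertion take $\phi = \mathrm{id}_X$ and use Grothendieck's vanishing theorem. For the first, let $G$ be the derived pullback of the complex given by Theorem \ref{thm-ghost} on $Y$.

Suppose $f : K \to K'$ is a composition of $q+1$ $G$-ghosts in $D_{QCoh}(X)$. By adjunction and Theorem \ref{thm-ghost}, $R\phi_*f$ is zero on cohomology sheaves. So for $V \subset Y$ affine open, the restriction of $f$ to the quasi-affine scheme $\phi^{-1}(V)$ is an $\cO$-ghost. By \cite[Lemma 2]{Ola21}, the restriction of $K$ receives a map from a direct sum of shifts of $\cO$ which is surjective on cohomology sheaves. Therefore $f$ is zero on cohomology sheaves.

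Next, a composition of $d+1$ morphisms of $D^b_{QCoh}(X)$ which are zero on cohomology sheaves vanishes. This is \cite[Theorem 1]{Ola21} for coherent complexes, and the same proof applies. Namely, \cite[Proposition 1]{Ola21} gives a finite decreasing filtration on the Hom groups, compatible with composition, such that $F^1$ consists of the maps which are zero on cohomology and $F^p/F^{p+1}$ is a subquotient of a product of groups $\Ext^p$ between quasi-coherent sheaves. These groups vanish for $p>d$, because on a Noetherian scheme a quasi-coherent sheaf is injective if and only if its stalks are \cite[II, \S 7]{Har66}, and the local rings of $X$ have global dimension $\leq d$.

It follows that any composition of $N = (d+1)(q+1)$ $G$-ghosts in $D^b_{QCoh}(X)$ is zero. Given $K_0 \in D^b_{coh}(X)$, define $K_{i+1}$ inductively as the cone of the evaluation map
$$
\bigoplus_{n \in \bZ} \ \bigoplus_{0 \neq u \in \Hom(G[n], K_i)} G[n] \longrightarrow K_i.
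$$
If $K_i$ is bounded then only finitely many $n$ contribute, so $K_{i+1}$ is bounded. Each $K_i \to K_{i+1}$ is a $G$-ghost, hence $K_0 \to K_N$ is zero. By the octahedral axiom, $K_0$ is a direct summand of an iterated extension of $N$ direct sums of shifts of $G$. Since $K_0$ and $G$ are compact, the sums can be taken finite \cite[Proposition 2.2.4]{BvdB03}. That is, $K_0 \in \langle G \rangle_N$.
\end{proof}

\begin{remark}
When $Y$ is a projective space $\bP^q$ over a ring there is a shorter argument, with $G = \bigoplus_{i=0}^q \phi^*\cO(-i)$. Beilinson's resolution of the diagonal puts every $\phi^*\cO(n)$ in $\langle G \rangle_{q+1}$, and one applies \cite[Theorem 2]{Ola21}. It is already in this case that the bound turns out to be attained.
\end{remark}

We now construct the examples. Fix integers $1 \leq q \leq d$ and a field $k_0$ of any characteristic, and put
$$
r = (d+1)(q+1)-1 = (d+1)q+d.
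$$
For $i \geq 1$, set $n_i = d$ if $i$ is even and $n_i = q$ if $i$ is odd. Take indeterminates $a_{ij}$ for $i \geq 1$ and $0 \leq j \leq n_i$. Let $k_n = k_0(a_{ij} : i \leq n)$, $k = \bigcup_n k_n$, and $S = k[x_0, \dots, x_d]$, and consider the forms
$$
h_i = \sum_{j=0}^{n_i} a_{ij}x_j^{2i} \in S.
$$
Let $P = \bP^d_k \setminus V(x_0, \dots, x_q)$, so that the projection $P \to \bP^q_k$ is affine. Let $\cA_i = \cO_P \oplus \cO_P(-i)\,y_i$ be the $\cO_P$-algebra with $y_i^2 = h_i$, and define
$$
X_{d,q} = \underline{\mathrm{Spec}}_P \Big( \bigotimes_{i \geq 1} \cA_i \Big).
$$
From now on $X = X_{d,q}$. The morphism $\phi : X \to \bP^q_k$ is affine, so $X$ is separated and $\cO_X(1) = \phi^*\cO(1)$ is ample. A form $s \in S$ of degree $e$ gives a natural transformation $s : K \to K(e)$ on $D_{QCoh}(X)$.

\begin{lemma}
\label{lemma-regular}
The scheme $X$ is integral, Noetherian, and regular of dimension $d$.
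\end{lemma}

\begin{proof}
The morphism $X \to P$ is integral and faithfully flat. So $\dim X = d$, and the affine charts $X_{x_l}$, $0 \leq l \leq q$, are nonempty and meet pairwise. Fix $l$ and set $x_l = 1$. Writing $x$ for the remaining variables, the ring of this chart is
$$
R = k[x][y_1, y_2, \dots]/(y_i^2-h_i : i \geq 1).
$$
Let $R_n = k_n[x][y_1, \dots, y_n]/(y_i^2-h_i : i \leq n)$. The equation $y_i^2 = h_i$ can be solved for $a_{il}$. Hence $R$ is a localization of the polynomial ring
$$
R_n[\,y_i,\ a_{ij} : i>n,\ j \neq l\,].
$$
Taking $n=0$ shows that $R$ is a domain. In the same way $R_n$ is a localization of a polynomial ring in finitely many variables over $k_0$, so it is regular.

Let $\mathfrak{P} \subset R$ be a prime. Choose $n$ such that $\mathfrak{p} = \mathfrak{P} \cap k[x]$ is generated by elements of $k_n[x]$, and let $\mathfrak{P}_n = \mathfrak{P} \cap R_n$. By the description of $R$ above, $\mathfrak{P}_nR$ is prime, and $\mathfrak{p}R \subset \mathfrak{P}_nR \subset \mathfrak{P}$. There are no proper inclusions between primes lying over $\mathfrak{p}$ in an integral extension, so $\mathfrak{P} = \mathfrak{P}_nR$. Thus every prime of $R$ is finitely generated, and $R$ is Noetherian by Cohen's theorem. Finally, $(R_n)_{\mathfrak{P}_n} \to R_{\mathfrak{P}}$ is a flat local homomorphism from a regular local ring whose closed fibre is a field, so $R_{\mathfrak{P}}$ is regular.
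\end{proof}

The next proposition supplies long chains of ghosts for the sheaves $\cO_X(a)$. The form $\sigma$ in its statement is what will let us pass from these sheaves to an arbitrary generator.

\begin{prop}
\label{prop-chain}
Let $m \geq 1$ and let $\sigma \in S$ be a nonzero form of degree $<m$. There are morphisms
$$
K_0 \xrightarrow{f_1} K_1 \xrightarrow{f_2} \cdots \xrightarrow{f_r} K_r
$$
in $D_{QCoh}(X)$ such that:
\renewcommand\labelenumi{(\theenumi)}
\begin{enumerate}
\item $K_0$ is a coherent sheaf.
\item Each $f_t$ is an $\cO_X(a)$-ghost for every $a$ with $|a|<m$.
\item $\sigma \cdot (f_r \circ \cdots \circ f_1) \neq 0$.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{section-appendix}. The chain consists of $d+1$ multiplication maps between Ulrich sheaves, each of which factors into $q$ ghosts, separated by $d$ extension classes which become zero on $\bP^q_k$.

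\begin{lemma}
\label{lemma-factor}
For every $G \in D^b_{coh}(X)$ there is a nonzero form $s \in S$, of some degree $e$, such that $s : G \to G(e)$ factors through a finite direct sum of objects $\cO_X(a)[n]$.
\end{lemma}

\begin{proof}
The cohomology sheaves of $G$ are free on a nonempty open subset of $X$. Since $X$ is an integral scheme and $X \to P$ is an integral morphism, the complement of this open maps onto a proper closed subset of $P$. So there is a nonzero form $u$, divisible by $x_0$, such that they are free on the affine open $X_u$. Then $G|_{X_u} \cong L|_{X_u}$ for a finite direct sum $L$ of shifts of $\cO_X$.

Write $e_0 = \deg u$. For perfect complexes $A, B$ on $X$ we have $\Hom(A|_{X_u}, B|_{X_u}) = \mathrm{colim}_n \Hom(A, B(ne_0))$ by \cite[Lemma 1]{Ola21}. Applying this to the isomorphism and its inverse gives, for large $n$, morphisms $G \to L(ne_0) \to G(2ne_0)$ whose composition agrees with $u^{2n}$ on $X_u$. By the same formula, the two agree on $X$ after multiplication by a further power of $u$.
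\end{proof}

\begin{thm}
\label{thm-sharp}
For all $0 \leq q \leq d$ there is an integral Noetherian regular scheme of dimension $d$, affine over a projective space $\bP^q_k$ over a field, whose Rouquier dimension is $(d+1)(q+1)-1$. For $q \geq 1$ the scheme $X_{d,q}$ is an example. In particular, $\Rdim(X_{d,d}) = d^2+2d$.
\end{thm}

Thus for $q \geq 1$ no finite set of objects, whether powers of an ample invertible sheaf or not, builds $D^b_{coh}(X_{d,q})$ with $d$ cones.

\begin{proof}
For $q=0$ take $\bA^d_k$, whose Rouquier dimension is $d$ by Theorem \ref{thm-upper} and \cite[Proposition 7.17]{Rou08}. Let $q \geq 1$ and $X = X_{d,q}$. Lemma \ref{lemma-regular} and Theorem \ref{thm-upper} give $\Rdim(X) \leq r$. It remains to find, for any $G \in D^b_{coh}(X)$, an object outside $\langle G \rangle_r$.

Choose $s$ of degree $e$ as in Lemma \ref{lemma-factor}, and let $L$ be the direct sum through which $s : G \to G(e)$ factors. Choose $m>re$ so large that $m>re+|a|$ for every twist $a$ occurring in $L$, and apply Proposition \ref{prop-chain} with $\sigma = s^r$. Then $f_t(te)$ is an $L$-ghost for $1 \leq t \leq r$. Consider the morphisms
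$$
g_t = s \cdot f_t : K_{t-1}((t-1)e) \to K_t(te).
$$
For any $\alpha : G[n] \to K_{t-1}((t-1)e)$ we have $g_t \circ \alpha = f_t(te) \circ \alpha(e) \circ s$. This is zero, because $s : G[n] \to G(e)[n]$ factors through $L[n]$. So $g_1, \dots, g_r$ are $G$-ghosts. Their composition is $s^r \cdot (f_r \circ \cdots \circ f_1) \neq 0$, and the ghost lemma gives $K_0 \notin \langle G \rangle_r$.
\end{proof}

\begin{remark}
The number $d^2+2d$ is also visible on smooth projective varieties, as a generation time. When $q=d$, Steps 1--4 of the proof of Proposition \ref{prop-chain} take place on a single double cover and do not use that the coefficients are indeterminates. Apply them with $m = d+1$ and $\sigma = 1$ to the double cover $y^2 = x_0^{2g} + \cdots + x_d^{2g}$ of $\bP^d_{\mathbf{C}}$, with $g \gg 0$. Together with the previous remark, they show that $\cO \oplus \cO(-1) \oplus \cdots \oplus \cO(-d)$ needs exactly $d^2+2d$ cones to generate its derived category.
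\end{remark}

\begin{appendices}

\section{Ghosts between Ulrich Sheaves}
\label{section-appendix}

We keep the notation introduced before Lemma \ref{lemma-regular}, and put $c = d-q$ and $T = k[x_0, \dots, x_q]$. For a finite set $J$ of indices let $X_J = \underline{\mathrm{Spec}}_P(\bigotimes_{i \in J} \cA_i)$, and write $\phi$ also for $X_J \to \bP^q_k$. A quasi-coherent sheaf on $X_J$ is the same as a quasi-coherent sheaf $E$ on $P$ with commuting maps $y_i : E \to E(i)$, $i \in J$, satisfying $y_i^2 = h_i$. The same holds for $X$, with all indices allowed. We will produce such maps from the following standard construction; compare \cite{HUB91}.

\begin{lemma}
\label{lemma-clifford}
Let $a_0, \dots, a_n \in k$ and $e \geq 2$. There is a nonzero finite dimensional $k$-vector space with endomorphisms $\gamma_0, \dots, \gamma_n$ such that $(\sum_j t_j\gamma_j)^e = \sum_j a_jt_j^e$, where the $t_j$ are commuting variables.
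\end{lemma}

\begin{proof}
Let $k' = k[\zeta]/(\Phi_e(\zeta))$, where $\Phi_e$ is the cyclotomic polynomial. Consider the skew polynomial ring over $k'$ in $\gamma_0, \dots, \gamma_n$ with $\gamma_l\gamma_j = \zeta\gamma_j\gamma_l$ for $j<l$. The $\gamma_j^e$ are central, and the quotient by the elements $\gamma_j^e-a_j$ is free of rank $e^{n+1}$ over $k'$. Let the $\gamma_j$ act on this quotient by left multiplication. The Gaussian binomial coefficients $\binom{e}{i}_\zeta$ with $0<i<e$ are divisible by $\Phi_e(\zeta)$, so $vu = \zeta uv$ implies $(u+v)^e = u^e+v^e$. The identity follows by induction on the number of summands.
\end{proof}

In particular, taking $e=2$ and $t_j = x_j^i$, we obtain for each $i$ a nonzero finite dimensional vector space $W_i$ and a map
$$
Y_i = \sum_{j=0}^{n_i} x_j^i\gamma_j : \cO_P \otimes_k W_i \to \cO_P(i) \otimes_k W_i, \qquad Y_i^2 = h_i.
$$

\begin{proof}[Proof of Proposition \ref{prop-chain}]
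We first build the chain on a suitable $X_J$, and move it to $X$ in the last step.

\medskip
\noindent\emph{Step 1: The indices.} Suppose $i$ is even and $B \subset \bP^d_k$ is a closed subscheme defined over $k_{i-1}$. Then $h_i$ vanishes on no irreducible component of $B$. Indeed, $k/k_{i-1}$ is purely transcendental, so the ideal of a component has the form $\mathfrak{p}S$ for a prime $\mathfrak{p} \subset k_{i-1}[x_0, \dots, x_d]$. Since $a_{i0}, \dots, a_{id}$ are linearly independent over $k_{i-1}$, the relation $h_i \in \mathfrak{p}S$ would force $\mathfrak{p}$ to contain every $x_j$.

Pick $n$ such that $\sigma$ has coefficients in $k_n$, and pick even integers $i_1 < \cdots < i_c$ larger than $n$ and $2m$. Applying the observation repeatedly, starting from $V(x_0, \dots, x_q)$ and from $V(\sigma)$, gives
\begin{equation}
\label{eq-dim}
\dim S/(x_0, \dots, x_q, h_{i_1}, \dots, h_{i_c}) = 0, \qquad \dim S/(\sigma, h_{i_1}, \dots, h_{i_c}) \leq q.
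\end{equation}
In particular $h_{i_1}, \dots, h_{i_c}$ is a regular sequence. Finally put $b = 2m(q+1) + i_1 + \cdots + i_c$, pick an odd integer $g > b+m$, and let $J = \{i_1, \dots, i_c, g\}$. Because $g$ is odd, $h_g$ lies in $T$ and the entries of $Y_g$ lie in the ideal
$$
I = (x_0^g, \dots, x_q^g) \subset T.
$$

\medskip
\noindent\emph{Step 2: An Ulrich sheaf.} For $1 \leq \nu \leq c$, Lemma \ref{lemma-clifford} with $e = 2i_\nu$ gives a square matrix $B_\nu$ of linear forms with $B_\nu^{2i_\nu} = h_{i_\nu}$. After taking the tensor product of the underlying vector spaces, we may assume that the $B_\nu$ are commuting endomorphisms of one free module $S^\ell$, $\ell \geq 1$. Set
$$
N = S^\ell/(B_1, \dots, B_c)S^\ell,
$$
with $N = S$ if $c=0$. This module is killed by each $h_{i_\nu}$.

Regard $S^\ell$ as a graded module over $S[z_1, \dots, z_c]$, with $z_\nu$ acting by $B_\nu$. It is Cohen--Macaulay of dimension $d+1$. By (\ref{eq-dim}) the $d+1$ linear forms $z_1, \dots, z_c, x_0, \dots, x_q$ are a system of parameters for it, hence a regular sequence. So $N$ is a graded free $T$-module with Hilbert series $\ell/(1-t)^{q+1}$, which means that $N \cong T^\ell$. As $\dim N = q+1$, the second part of (\ref{eq-dim}) shows that $\sigma N \neq 0$. Thus $\sigma$ acts on $N \cong T^\ell$ by a nonzero matrix $\sigma_N$ of forms of degree $<m$.

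Let $E_0 = \widetilde{N}|_P \otimes_k W_g$. We make it a coherent sheaf on $X_J$ by letting each $y_{i_\nu}$ act by zero and $y_g$ act by $Y_g$. Then $\phi_*E_0 = \cO_{\bP^q}^\ell \otimes_k W_g$ is free.

\medskip
\noindent\emph{Step 3: The ghosts.} For a quasi-coherent sheaf $E$ on $X_J$ and $i \in J$, let $E^{(i)}$ be $E$ with the sign of $y_i$ changed. There is an exact sequence
\begin{equation}
\label{eq-ext}
0 \to E^{(i)}(-i) \xrightarrow{\ v \,\mapsto\, y_i \otimes v - 1 \otimes y_iv\ } \cA_i \otimes_{\cO_P} E \to E \to 0
\end{equation}
on $X_J$. On the middle term $y_i$ acts through $\cA_i$, and the other $y$'s act through $E$. The sequence is split over $\cO_P$ by $v \mapsto 1 \otimes v$.

Let $(l_1, \dots, l_d) = (i_1, \dots, i_c, g, \dots, g)$, where $g$ occurs $q$ times. Put $E_t = E_{t-1}^{(l_t)}$ and let
$$
\eta_t : E_{t-1} \to E_t(-l_t)[1]
$$
be the class of (\ref{eq-ext}). Each $E_t$ differs from $E_0$ at most in the sign of $y_g$, so $\phi_*E_t$ is free. Define monomials of degree $l_t-2m$ by
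$$
u_t = x_0^{l_t-2m} \quad (1 \leq t \leq c), \qquad u_{c+j} = x_j^{g-2m} \quad (1 \leq j \leq q),
$$
and consider the sequence
\begin{equation}
\label{eq-chain}
E_0(-m) \xrightarrow{x_0^{2m}} E_0(m) \xrightarrow{u_1\eta_1} E_1(-m)[1] \xrightarrow{x_0^{2m}} E_1(m)[1] \xrightarrow{u_2\eta_2} \cdots \xrightarrow{u_d\eta_d} E_d(-m)[d] \xrightarrow{x_0^{2m}} E_d(m)[d].
\end{equation}
The maps $u_t\eta_t$ become zero on $P$, so they are $\cO(a)$-ghosts for all $a$.

We claim that each of the $d+1$ maps $x_0^{2m}$ is a composition of $q$ maps which are $\cO(a)$-ghosts for all $|a|<m$. On $\bP^q_k$, the Koszul complex on $x_0^{2m}, \dots, x_q^{2m}$ gives a resolution
$$
0 \to \cO(-m) \to C^0 \to \cdots \to C^q \to 0, \qquad C^j = \cO((2j+1)m)^{\binom{q+1}{j+1}}.
$$
Let $C_{\leq j}$ be the quotient complex $C^0 \to \cdots \to C^j$. Then $x_0^{2m}$ is the composition of the $q$ maps
$$
\cO(-m) \cong C_{\leq q} \to C_{\leq q-1} \to \cdots \to C_{\leq 1} \to \cO(m),
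$$
the last of which projects to the first summand of $C^0$. For $|a|<m$ the sheaves $C^j(-a)$ have cohomology only in degree $0$, and $\cO(-m-a)$ has cohomology only in degree $q$. So the complex $\Gamma(\bP^q_k, C^\bullet(-a))$ is exact in degrees $<q$, and $R\Gamma(\bP^q_k, C_{\leq j}(-a))$ is concentrated in degree $j$. Now pull back to $X_J$ and tensor with $E_t$. Since $\phi_*E_t$ is free, the projection formula shows that $R\Hom(\cO(a), -)$ of the successive terms is concentrated in degrees $q, q-1, \dots, 0$. The maps between them are therefore $\cO(a)$-ghosts, as claimed.

We have refined (\ref{eq-chain}) to a chain of $(d+1)q+d = r$ ghosts. Its composition, multiplied by $\sigma$, is
$$
w \cdot \eta_d \circ \cdots \circ \eta_1, \qquad \text{where} \quad w = \sigma \, x_0^b \, (x_1 \cdots x_q)^{g-2m}.
$$
Here and below we suppress twists and shifts of morphisms.

\medskip
\noindent\emph{Step 4: The composition is nonzero.} For $0 \leq t \leq c$ let $D_t \subset X_J$ be the closed subscheme defined by $y_{i_1}, \dots, y_{i_t}$. All of $E_0, \dots, E_d$ are sheaves on $D_c$. The sequence defining $\eta_t$ consists of sheaves on $D_{t-1}$ if $t \leq c$, and of sheaves on $D_c$ if $t>c$. So for $0 \leq t \leq c$ the expression
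$$
\psi_t = w \cdot \eta_d \circ \cdots \circ \eta_{t+1}
$$
defines a morphism in the derived category of $D_t$. We must show $\psi_0 \neq 0$, and we do so by descending induction on $t$.

To prove $\psi_c \neq 0$, let $\pi : V \to \bP^q_k$ be the double cover $y_g^2 = h_g$, and push forward along the affine morphism $D_c \to V$. Keep the names $E_t$, $\eta_t$ for the images, and let $\psi'_t = w \cdot \eta_d \circ \cdots \circ \eta_{t+1}$ in the derived category of $V$, for $c \leq t \leq d$. For $t>c$ the middle term of the sequence defining $\eta_t$ is now $\pi^*\pi_*E_{t-1}$. Hence if $\psi'_{t-1} = \psi'_t \circ \eta_t$ vanishes, then $\psi'_t$ is the restriction of an element of
$$
\Ext^{d-t}_V(\pi^*\pi_*E_{t-1}, E_d(a)) = \Ext^{d-t}_{\bP^q_k}(\pi_*E_{t-1}, \pi_*E_d(a))
$$
for the appropriate integer $a$. For $t=d$ such an element is a matrix $Z$ of forms in $T$. By the formula for the first map in (\ref{eq-ext}), its restriction is $\pm Y_gZ \pm ZY_g$, which has entries in $I$. On the other hand $\psi'_d = w$ is given by the matrix
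$$
x_0^b \, (x_1 \cdots x_q)^{g-2m} \cdot \sigma_N \otimes \mathrm{id}_{W_g}.
$$
This matrix is nonzero, and since $\deg \sigma<m$ and $b+m<g$, every exponent in every monomial occurring in it is less than $g$. So its entries do not all lie in $I$, and $\psi'_{d-1} \neq 0$. For $c<t<d$ the Ext group above is a direct sum of copies of $H^{d-t}(\bP^q_k, \cO(a))$ with $0<d-t<q$, so it vanishes, and $\psi'_t \neq 0$ implies $\psi'_{t-1} \neq 0$. We conclude that $\psi'_c \neq 0$, and hence $\psi_c \neq 0$.

Now let $1 \leq t \leq c$ and assume $\psi_t \neq 0$. The scheme $D_{t-1}$ is flat over $V(h_{i_1}, \dots, h_{i_{t-1}}) \subset P$, on which $h_{i_t}$ is a nonzerodivisor. As $y_{i_t}^2 = h_{i_t}$, the inclusion $\iota : D_t \to D_{t-1}$ is that of an effective Cartier divisor. We have $\psi_{t-1} = \iota_*\psi_t \circ \eta_t$, which is adjoint to $\psi_t \circ \eta_t^\flat$, where
$$
\eta_t^\flat : L\iota^*\iota_*E_{t-1} \to E_t(-i_t)[1]
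$$
is adjoint to $\eta_t$. The source of $\eta_t^\flat$ has cohomology in degrees $-1$ and $0$, and $H^{-1}(\eta_t^\flat)$ is, up to sign, the connecting map
$$
\mathcal{T}\!or_1^{\cO_{D_{t-1}}}(\cO_{D_t}, E_{t-1}) = E_{t-1}(-i_t) \longrightarrow E_t(-i_t)
$$
of (\ref{eq-ext}). It is computed by lifting $v$ to $1 \otimes v$ and multiplying by $y_{i_t}$. The result $y_{i_t} \otimes v$ is the image of $v$ under the first map of (\ref{eq-ext}), because $y_{i_t}v = 0$. So the connecting map is an isomorphism. This means that $\eta_t^\flat$ restricts to an isomorphism on $\tau_{\leq -1}L\iota^*\iota_*E_{t-1}$, and in particular has a section. Therefore $\psi_t \circ \eta_t^\flat \neq 0$ and $\psi_{t-1} \neq 0$, which completes the induction.

\medskip
\noindent\emph{Step 5: Passage to $X$.} Write $K'_0 \to \cdots \to K'_r$ for the chain constructed on $X_J$, and let $\rho : X \to X_J$ be the projection, which is affine and flat. Choose a nonzero vector in each $W_i$, $i \notin J$. Use these vectors to form the direct limit $W$ of the finite tensor products of the $W_i$, $i \notin J$, and let $v_0 \in W$ be their tensor product. For a quasi-coherent sheaf $E$ on $X_J$, put $\Psi(E) = E \otimes_k W$, with $y_i$ acting through $E$ for $i \in J$ and by $Y_i$ on the $i$-th factor of $W$ for $i \notin J$. This is an exact functor $\mathrm{QCoh}(X_J) \to \mathrm{QCoh}(X)$. It commutes with twists and with multiplication by forms, and $\rho_*\Psi(K) = K \otimes_k W$. In particular
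$$
\Hom(\cO_X(a)[n], \Psi(K)) = \Hom(\cO_{X_J}(a)[n], K) \otimes_k W,
$$
so $\Psi$ takes $\cO(a)$-ghosts to $\cO(a)$-ghosts.

Set $K_0 = \rho^*K'_0 = \rho^*E_0(-m)$ and $K_t = \Psi(K'_t)$ for $t \geq 1$. Let the $f_t$ be the images under $\Psi$ of the maps in the chain, the first one precomposed with the map $\rho^*K'_0 \to \Psi(K'_0)$ adjoint to $\mathrm{id} \otimes v_0 : K'_0 \to K'_0 \otimes_k W$. Then (1) and (2) hold. Finally, $\sigma \cdot (f_r \circ \cdots \circ f_1)$ is adjoint to $\psi_0 \otimes v_0$. This is nonzero by Step 4, as $kv_0$ is a direct summand of $W$, and (3) follows.
\end{proof}

\end{appendices}

\end{document}
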